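\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[square]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\inn}[1]{\left\langle#1\right\rangle}

\begin{document}

\title{A Short Proof of One-Point Convexity\\ for Phase Retrieval Under Limited Samples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short and elementary proof of a theorem of Liu, Wang and Wu on the least-squares loss of real phase retrieval with $n$ Gaussian samples in dimension $d$. The theorem states that $n\ge Ct^2d$ samples make the loss one-point strongly convex on the annulus $Ct^3e^{-t^2/2}\le\|w-w^*\|^2\le c$ around the ground truth $w^*$. We bound the harmful part of each summand by a convex function of $w-w^*$. One Chernoff bound on a net of mesh $1/4$ then controls this part everywhere, with no Lipschitz cutoffs. The argument gives a slightly larger annulus and a smaller failure probability than the original. We also obtain the three negative results of the same paper, on the failure of convexity and one-point convexity when $n=o(d\log d)$, from a single conditioning lemma.
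\end{abstract}

\section{Introduction}

Phase retrieval is a standard test case for the theory of non-convex optimization. Its loss is an explicit polynomial, gradient methods minimize it well in practice, and yet the number of samples they need is not fully understood. The problem considered here is
\begin{equation}\label{eq:loss}
\min_{w\in\RR^d}L(w):=\frac1{4n}\sum_{i=1}^n\big((w^\top x_i)^2-y_i^2\big)^2,\qquad y_i=w^{*\top}x_i,
\end{equation}
under the following standing assumption.

\begin{assumption}
The inputs $x_1,\dots,x_n$ are independent $\cN(0,I_d)$ vectors, and $w^*$ is a fixed unit vector.
\end{assumption}

\paragraph*{Gradient Descent.}
\citet{candes} proved linear convergence of gradient descent from a spectral initialization with $n=\Omega(d\log d)$ complex Gaussian samples. \citet{chen} treated random initialization in the real model, with $n=\Omega(d\log^{13}d)$.

\paragraph*{Landscape.}
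\citet{sun} showed, in the complex model, that the loss has no spurious local minima when $n=\Omega(d\log^3d)$. For the real model, \citet{cai} lowered the requirement to $n=\Omega(d\log d)$, and \citet{mcrae} later derived this bound from a deterministic condition on the measurements. In the analysis of \citet{cai}, the logarithm is needed only near $\pm w^*$.

\citet{lww} examined this neighborhood below the $d\log d$ threshold. They found that convexity fails there. Their main positive theorem says that a weaker property, one-point strong convexity, survives outside a ball of radius $o_d(1)$ as soon as $n=\omega(d)$. Their proof, the only one we know of, truncates both the labels and the linear forms $(w-w^*)^\top x_i$. It then smooths the second truncation with six auxiliary functions and estimates the resulting terms through four uniform concentration lemmas. This leads to the question:
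\begin{center}
\textit{Can one-point strong convexity be proved under limited samples\\ without uniform concentration of the truncated cubic and quartic terms?}
\end{center}

\paragraph*{Our Contributions.}
We show that it can, and we reprove all four theorems of \citet{lww} at full strength.
\begin{itemize}
\item Section~\ref{sec:convex} states the two results on negative curvature. Their proofs rest on a short conditioning argument, which replaces the ``add-one trick'' of the original.
\item Section~\ref{sec:onepoint} states the positive and negative results on one-point convexity. The positive result, Theorem~\ref{thm:positive}, is our main concern. Its complete proof is in Sections~\ref{sec:trick} and~\ref{sec:positive}, and uses only the textbook facts listed in Appendix~\ref{app:tools}.
\end{itemize}
The simplification comes from two observations. First, for bounded labels, each summand of $\inn{\nabla L(w),w-w^*}$ is at least a nonnegative quadratic term minus an error that does not involve the label. Second, this error has a convex majorant of the same size, and a convex function is bounded on the sphere by its values on a dilated net.

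Several ingredients are borrowed. From \citet{lww} we keep the separate treatment of large labels and, for the negative results, the test directions built from an extreme sample. Completing the square in the one-point expression goes back to \citet{candes}. The device of enclosing the sphere in the convex hull of a dilated net is standard in convex geometry. Lemma~\ref{lem:moment} is in the spirit of known estimates that treat the few large values of $u^\top x_i$ differently from the others \citep{vershynin11,mendelson}. What we add is the reduction of the theorem to that lemma, together with a direct proof of the lemma.

\subsection{Notations}
The letters $C$ and $c$ stand for positive absolute constants that may change between occurrences, while $C_0$ and $C_1$ stay fixed. We write $\|\cdot\|$ for the Euclidean or spectral norm, $\Sph$ for the unit sphere of $\RR^d$, and $g$ for an $\cN(0,1)$ variable. We fix once and for all a $1/4$-net $S$ of $\Sph$ with $|S|\le9^d$ (Fact~\ref{fact:net}).

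\section{The Failure of Local Convexity}\label{sec:convex}

Convexity is governed by the Hessian
\begin{equation}\label{eq:hessian}
\nabla^2L(w)=\frac1n\sum_{i=1}^n\big(3(w^\top x_i)^2-y_i^2\big)x_ix_i^\top .
\end{equation}
The first result concerns a point chosen before the data are drawn.

\begin{theorem}\label{thm:fixed}
Fix $w\in\RR^d$, and put $\alpha=w^\top w^*$ and $\beta=\|w-\alpha w^*\|$. Suppose that $|\alpha-1|\le1/3$ and $0<\beta\le1$. If $d\ge4$ and $n\ge e^{100/\beta^2}$, then with probability at least $1-C/n-Ce^{-cd}$,
\[
\lambda_{\min}\big(\nabla^2L(w)\big)\le-\frac{\beta^2}{16}\,\frac{d\log n}{n}+C.
\]
\end{theorem}

If the point may depend on the data, the dependence on $\beta$ disappears.

\begin{theorem}\label{thm:worst}
Let $n\ge3$, $d\ge4$ and $\gamma_{n,d}=6\sqrt{(\log n)/d}$. With probability at least $1-C/n-Ce^{-cd}$,
\[
\min_{\|w-w^*\|\le\gamma_{n,d}}\lambda_{\min}\big(\nabla^2L(w)\big)\le-\frac1{16}\,\frac{d\log n}{n}+C.
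\]
\end{theorem}

These statements contain the two theorems of \citet[Section~2]{lww}. For fixed $\beta$, both upper bounds tend to $-\infty$ when $d\to\infty$ with $d\le n=o(d\log d)$.

\section{Local One-Point Convexity}\label{sec:onepoint}

\begin{definition}[One-Point Strong Convexity]
For $w\ne w^*$, let
\[
Q(w):=\frac{\inn{\nabla L(w),w-w^*}}{\|w-w^*\|^2}.
\]
The loss is one-point strongly convex on a set, with constant $\mu>0$, if $Q\ge\mu$ on that set.
\end{definition}

While gradient flow stays in such a set, its distance to $w^*$ decays exponentially at rate at least $\mu$. Writing $a_i=(w-w^*)^\top x_i$ and differentiating \eqref{eq:loss} gives
\begin{equation}\label{eq:onepoint}
\inn{\nabla L(w),w-w^*}=\frac1n\sum_{i=1}^na_i^2(a_i+y_i)(a_i+2y_i).
\end{equation}

\begin{theorem}[Positive Result]\label{thm:positive}
Let $d\ge1$, $t\ge1$ and $n\ge Ct^2d$. With probability at least $1-C/n-e^{-d}$,
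\[
Q(w)\ge\frac1{32}\qquad\text{for all $w$ with}\quad Ce^{-t^2/2}\le\|w-w^*\|^2\le c.
\]
\end{theorem}

Under the same condition $n\ge Ct^2d$, and for $d,t\ge C$, \citet{lww} prove $Q\ge c$ on the annulus $Ct^3e^{-t^2/2}\le\|w-w^*\|^2\le c$, with failure probability $Ce^{t^2/2}/(td)+Ce^{-cd}$. Theorem~\ref{thm:positive} implies this, because $t^3\ge1$ and $1/n\le1/d\le e^{t^2/2}/(td)$. Choosing $t^2$ to be a small multiple of $n/d$ gives an inner radius $Ce^{-cn/d}$, which is $o_d(1)$ whenever $n=\omega(d)$.

When $n=o(d\log d)$, the hole in the annulus cannot be removed.

\begin{theorem}[Negative Result]\label{thm:negative}
Let $n\ge3$ and $d\ge4$. With probability at least $1-C/n-Ce^{-cd}$, there is a point $w$ with $0<\|w-w^*\|\le\gamma_{n,d}$ and
\[
Q(w)\le-\frac1{16}\,\frac{d\log n}{n}+C.
\]
\end{theorem}

Here, as in Theorem~\ref{thm:worst}, the original statement has the larger failure probability $Cn^{-c}+Ce^{-c\sqrt d}$.

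\section{Proofs}

\subsection{The Convex-Majorant Trick}\label{sec:trick}

Empirical fourth moments are not uniformly bounded when $n$ is proportional to $d$. Indeed, for $u=x_1/\|x_1\|$, the first term of $\frac1n\sum_i(u^\top x_i)^4$ alone has order $d^2/n$. The next lemma restores boundedness by switching to quadratic growth at $|u^\top x_i|=\sqrt{n/d}$. Unlike a cutoff, this switch is compatible with convexity.

\begin{lemma}\label{lem:moment}
For all $n,d\ge1$, with probability at least $1-e^{-d}$,
\[
\sup_{u\in\Sph}\frac1n\sum_{i=1}^n\min\Big\{(u^\top x_i)^4,\ \frac nd\,(u^\top x_i)^2\Big\}\le C_0:=1152 .
\]
\end{lemma}

\begin{proof}
Let $\kappa=d/n$, and define
\[
\rho(z)=\frac{z^4}{1+\kappa z^2},\qquad F(u)=\frac1n\sum_{i=1}^n\rho(u^\top x_i).
\]
Then $\rho(z)\le\min\{z^4,z^2/\kappa\}\le2\rho(z)$ and $\rho(2z)\le16\rho(z)$. Moreover, $F$ is convex, since
\[
\rho''(z)=\frac{12z^2+6\kappa z^4+2\kappa^2z^6}{(1+\kappa z^2)^3}\ge0.
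\]
Apply $e^s\le1+se^s$ with $s=\kappa\rho(g)/4$, which is at most $\kappa g^4/4$ and at most $g^2/4$. This gives
\[
\EE\,e^{\kappa\rho(g)/4}\le1+\frac\kappa4\,\EE\big[g^4e^{g^2/4}\big]=1+3\sqrt2\,\kappa\le e^{5\kappa}.
\]
By independence, $\EE\,e^{dF(v)/4}\le e^{5d}$ for each unit vector $v$, so $\PP(F(v)>36)\le e^{-4d}$ by Markov's inequality. Hence $F\le36$ on the net $S$, except with probability $9^de^{-4d}\le e^{-d}$. Every unit vector $u$ lies in the convex hull of $2S$ (Fact~\ref{fact:net}). On the good event we therefore have
\[
F(u)\le\max_{v\in S}F(2v)\le16\cdot36=C_0/2.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:positive}}\label{sec:positive}

\paragraph*{Step I: A scalar inequality.}
We claim that, for all real $a,y$ and all $t\ge1$,
\begin{equation}\label{eq:scalar}
a^2(a+y)(a+2y)\ \ge\ a^2\,1_{1\le|y|\le2}-\tfrac54\min\{a^4,4t^2a^2\}-y^4\,1_{|y|>2t}.
\end{equation}
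Completing the square in two ways, we have
\[
(a+y)(a+2y)=y^2-\tfrac54a^2+\big(\tfrac32a+y\big)^2=-\tfrac14y^2+\big(a+\tfrac32y\big)^2 .
\]
Thus $(a+y)(a+2y)\ge y^2-\frac54\min\{a^2,y^2\}$, which gives \eqref{eq:scalar} when $|y|\le2t$. When $|y|>2t$, the right side of \eqref{eq:scalar} is at most $-y^4$. The left side can be negative only if $|a|<2|y|$, and then it is at least $-a^2y^2/4\ge-y^4$. This proves the claim.

Now write $w-w^*=ru$ with $r>0$ and $u\in\Sph$, so that $a_i=r\,u^\top x_i$. Inserting \eqref{eq:scalar} into \eqref{eq:onepoint} yields
\begin{equation}\label{eq:split}
Q(w)\ge u^\top Mu-\frac54R-\frac T{r^2},
\end{equation}
where
\[
M=\frac1n\sum_{i=1}^n1_{1\le|y_i|\le2}\,x_ix_i^\top,\quad
R=\frac1n\sum_{i=1}^n\min\big\{r^2(u^\top x_i)^4,\,4t^2(u^\top x_i)^2\big\},\quad
T=\frac1n\sum_{i=1}^ny_i^4\,1_{|y_i|>2t}.
\]

\paragraph*{Step II: Bound the three terms.}
\emph{The term $M$.} Let $p=\PP(1\le|g|\le2)=0.27\ldots$ For a unit vector $v$, put $\theta=v^\top w^*$. The component of $x_i$ orthogonal to $w^*$ is independent of $y_i$, so
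\[
v^\top(\EE M)v=\theta^2\,\EE\big[g^21_{1\le|g|\le2}\big]+(1-\theta^2)p\ge p>\tfrac14.
\]
The summands of $v^\top Mv$ lie between $0$ and $(v^\top x_i)^2$. By Bernstein's inequality (Fact~\ref{fact:bernstein}), $|v^\top(M-\EE M)v|\le1/16$ for all $v\in S$, except with probability $2\cdot9^de^{-cn}$. This is at most $C/n$ when $n\ge Cd$. On the good event, Fact~\ref{fact:net} gives $\|M-\EE M\|\le1/8$, and hence $M\succeq\frac18I_d$.

\emph{The term $R$.} On the event of Lemma~\ref{lem:moment}, for all $r$ and $u$ simultaneously,
\[
R\le C_0\max\{r^2,\ 4t^2d/n\}.
\]

\emph{The term $T$.} Since $1_{|y|>2t}\le e^{y^2/4-t^2}$, we have $\EE T\le Ce^{-t^2}$ and $\operatorname{Var}T\le Ce^{-t^2}/n$. By Chebyshev's inequality, except with probability $C/n$,
\[
T\le\EE T+e^{-t^2/2}\le C_1e^{-t^2/2}.
\]

\paragraph*{Combining the estimates.}
The three bounds hold together with probability at least $1-C/n-e^{-d}$, on an event that does not depend on $w$. If $n\ge80C_0t^2d$ and $32C_1e^{-t^2/2}\le r^2\le1/(20C_0)$, then $R\le1/20$, and \eqref{eq:split} gives
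\[
Q(w)\ge\frac18-\frac1{16}-\frac1{32}=\frac1{32}.
\]
This proves the theorem.\qed

\subsection{Conditioning on an Extreme Sample}

The negative results use a direction aligned with one sample. That sample is selected by looking at no more than two coordinates of the data, so the remaining coordinates are still independent Gaussians.

\begin{lemma}\label{lem:condition}
Let $d\ge4$, and let $V\subset\RR^d$ be a fixed subspace of dimension at most $2$. Write $x_i=\xi_i+z_i$ with $\xi_i\in V$ and $z_i\perp V$. Let $J$ be an index determined by $\xi_1,\dots,\xi_n$, and put $u=z_J/\|z_J\|$ and $b_i=u^\top x_i$. With probability at least $1-C/n-Ce^{-cd}$,
\[
b_J\ge\frac{\sqrt d}2\qquad\text{and}\qquad\frac1n\sum_{i\ne J}\big(b_i^4+\|\xi_i\|^4\big)\le C.
\]
\end{lemma}

\begin{proof}
Chebyshev's inequality gives $\frac1n\sum_{i=1}^n\|\xi_i\|^4\le C$, except with probability $C/n$. Condition on all the $\xi_i$. Then $J$ is fixed, and the $z_i$ are independent standard Gaussian vectors in $V^\perp$. In particular, $b_J^2=\|z_J\|^2$ is chi-square with at least $d/2$ degrees of freedom, so Fact~\ref{fact:bernstein} gives the first bound. Now condition on $z_J$ as well. The variables $b_i=u^\top z_i$ with $i\ne J$ are then independent $\cN(0,1)$, and Chebyshev's inequality gives $\frac1n\sum_{i\ne J}b_i^4\le4$, except with probability $C/n$.
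\end{proof}

\subsection{Proof of Theorem \ref{thm:fixed}}

Take $V=\operatorname{span}\{w,w^*\}$, and let $J$ minimize $h_i:=3(w^\top x_i)^2-y_i^2$, which is a function of $\xi_i$. The hypotheses give $\|w\|\le5/3$, so $h_i\le9\|\xi_i\|^2$.

Let $v_1=w/\|w\|$, and complete it to an orthonormal basis $v_1,v_2$ of $V$ such that $w^*=(\alpha v_1+\beta v_2)/\|w\|$. By Fact~\ref{fact:tail}, except with probability $C/n$, some index $i$ satisfies both $0\le v_1^\top x_i\le1$ and $v_2^\top x_i\ge\sqrt{\log n}$. For this index, $y_i\ge\frac35\beta\sqrt{\log n}$. Since $\beta^2\log n\ge100$, we get
\[
h_J\le h_i\le9-\tfrac9{25}\beta^2\log n\le-\tfrac14\beta^2\log n.
\]
By \eqref{eq:hessian} and Lemma~\ref{lem:condition}, with the stated probability,
\[
u^\top\nabla^2L(w)u\le\frac{b_J^2h_J}n+\frac9n\sum_{i\ne J}b_i^2\|\xi_i\|^2\le-\frac{\beta^2}{16}\,\frac{d\log n}n+C.
\]
This proves the theorem.\qed

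\subsection{Proof of Theorems \ref{thm:negative} and \ref{thm:worst}}

We begin with Theorem~\ref{thm:negative}. If $\log n>d$, take $w=0$. Then $\|w-w^*\|=1\le\gamma_{n,d}$ and $Q(0)=0$, which suffices because $d\log n\le(\log n)^2\le n$.

Suppose now that $\log n\le d$. Take $V=\operatorname{span}\{w^*\}$, so that $\|\xi_i\|=|y_i|$, and let $J$ maximize $y_i$. By Fact~\ref{fact:tail}, $\sqrt{\log n}\le y_J\le2\sqrt{\log n}$, except with probability $C/n$. On this event and that of Lemma~\ref{lem:condition}, set
\[
w=w^*-ru,\qquad r=\frac{3y_J}{2b_J}.
\]
Then $0<r\le\gamma_{n,d}\le6$, and \eqref{eq:onepoint} gives
\[
Q(w)=\frac1n\sum_{i=1}^nb_i^2(y_i-rb_i)(2y_i-rb_i)\le-\frac{b_J^2y_J^2}{4n}+\frac Cn\sum_{i\ne J}\big(b_i^4+y_i^4\big)\le-\frac1{16}\,\frac{d\log n}n+C.
\]
This proves Theorem~\ref{thm:negative}.

For Theorem~\ref{thm:worst}, let $w$ be the point just found and put $\delta=w-w^*$. Since $\nabla L(w^*)=0$,
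\[
Q(w)=\int_0^1\frac{\delta^\top\nabla^2L(w^*+s\delta)\,\delta}{\|\delta\|^2}\,\mathrm ds\ \ge\ \min_{0\le s\le1}\lambda_{\min}\big(\nabla^2L(w^*+s\delta)\big).
\]
The whole segment lies within distance $\gamma_{n,d}$ of $w^*$, and the result follows.\qed

\section{Conclusion}

One-point strong convexity under limited samples reduces to a scalar inequality, a sample covariance bound, a tail bound for the labels, and Lemma~\ref{lem:moment}. The lemma needs only a net of constant mesh, because the quantity it controls has a convex majorant. It would be interesting to use the same reduction for complex phase retrieval and for single neurons with other polynomial activations. Our argument does not address whether gradient descent reaches $w^*$ exactly when $n=o(d\log d)$.

\appendix
\section{Technical Toolbox}\label{app:tools}

\begin{fact}[Nets]\label{fact:net}
The sphere $\Sph$ has a $1/4$-net $S\subset\Sph$ with $|S|\le9^d$. For such a net, $\|A\|\le2\max_{v\in S}|v^\top Av|$ for every symmetric matrix $A$, and $\Sph\subset\operatorname{conv}(2S)$.
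\end{fact}

\begin{proof}
The first two assertions are \citet[Corollary~4.2.13 and Exercise~4.4.3]{hdp}. If a unit vector $u$ lay outside $\operatorname{conv}(2S)$, some unit vector $q$ would satisfy $2q^\top v<q^\top u\le1$ for all $v\in S$. But the point $v\in S$ nearest to $q$ has $q^\top v\ge3/4$.
\end{proof}

\begin{fact}[Bernstein's inequality]\label{fact:bernstein}
Let $W_1,\dots,W_m$ be i.i.d.\ with $0\le W_i\le g_i^2$, where $g_i\sim\cN(0,1)$. For $0<\epsilon\le1$,
\[
\PP\Big(\Big|\frac1m\sum_{i=1}^mW_i-\EE W_1\Big|>\epsilon\Big)\le2e^{-c\epsilon^2m}.
\]
\end{fact}

This is \citet[Theorem~2.8.2]{hdp}, applied to the variables $W_i-\EE W_i$, whose sub-exponential norms are at most $C$.

\begin{fact}[Gaussian extremes]\label{fact:tail}
Let $n\ge3$, and let $g_1,g_1',\dots,g_n,g_n'$ be independent $\cN(0,1)$ variables. With probability at least $1-C/n$, we have $\max_ig_i\le2\sqrt{\log n}$, and some index $i$ satisfies both $g_i\ge\sqrt{\log n}$ and $0\le g_i'\le1$.
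\end{fact}

\begin{proof}
For $s\ge1$ we have $cs^{-1}e^{-s^2/2}\le\PP(g\ge s)\le e^{-s^2/2}$; the lower bound follows by integrating the density over $[s,s+1/s]$. So the first assertion fails with probability at most $n\cdot n^{-2}$. The second fails with probability at most $(1-c/\sqrt{n\log n})^n\le C/n$.
\end{proof}

\end{document}
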